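\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{quest}[theorem]{Question}
\newtheorem{tclaim}{Claim}[theorem]

\DeclareMathOperator{\St}{St}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\omg}{{\omega_1}}
\newcommand{\arr}[1]{\overrightarrow{#1}}
\newcommand{\dchr}[1]{\arr{\chi}(#1)}

\title{Digraphs without short cycles or uncountable acyclic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~T.~Soukup used forcing to obtain, for every $n\geq 3$, a digraph on $\omg$ with no directed cycle of length at most $n$ in which every uncountable set spans a directed cycle of length $n+1$. We construct such digraphs in ZFC, with directed cycles of \emph{every} length greater than $n$ in every uncountable set. The construction works on $\kappa^+$ whenever $\kappa^{<\kappa}=\kappa$. We also find, for every infinite $\lambda$, digraphs of size and dichromatic number $\lambda$ with arbitrarily large digirth. Finally, we show that if $V=L$ then every uncountably chromatic graph of size less than $\aleph_{\omg}$ has an orientation with uncountable dichromatic number.
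\end{abstract}

\maketitle

\section{Introduction}

A set of vertices of a digraph $D$ is \emph{acyclic} if it spans no directed cycle. The least number of acyclic sets that cover $D$ is its \emph{dichromatic number} $\chi(D)$, and the length of a shortest directed cycle is its \emph{digirth}. For finite digraphs both parameters can be large at once \cite{bokal}, just like the chromatic number and the girth of finite graphs. In the uncountable setting the two theories differ. P.~Erd\H os and A.~Hajnal \cite{EH} found a $4$-cycle in every uncountably chromatic graph, whereas D.~T.~Soukup \cite[Theorem 3.5]{soukup} proved by forcing that the following is consistent:
\begin{itemize}
\item[$(*)$] for every $n\geq 3$ there is a digraph on $\omg$ with digirth greater than $n$ in which every uncountable set spans a directed cycle of length $n+1$.
\end{itemize}

Soukup asked how much of this can be done in ZFC. A.~Jo\'o \cite{joo1} then constructed, for every infinite $\kappa$, digraphs of size $2^\kappa$ with arbitrarily large digirth and dichromatic number greater than $\kappa$. These examples lack two features of $(*)$: their size may exceed $\kappa^+$, and they contain acyclic sets of full size. Jo\'o asked about both \cite[Questions 3.1 and 3.2]{joo1}, and the first was raised for digraphs without directed triangles in \cite[Question 6.6]{soukup}. In \cite{joo2}, he also controlled the dichromatic numbers of the finite subgraphs. The ZFC examples there have size $2^{\aleph_0}$, and those without uncountable acyclic sets are again obtained by forcing.

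If short cycles are allowed, then a digraph on $\omg$ without uncountable acyclic sets is given by a tournament of F.~Galvin and S.~Shelah \cite{GS}. An elementary uncountably dichromatic tournament of size $2^{\aleph_0}$ appears in \cite{sad}. That note also cites related work of P.~Komj\'ath from 2020, which we have not been able to consult.

Our main result is that $(*)$ is a theorem of ZFC.

\medskip

Section \ref{prelim} contains the tool which replaces forcing: a family of asymmetric distance functions on ordinals, together with an amalgamation lemma for them. In Section \ref{girthsec} we prove Theorems \ref{main}, \ref{growth} and \ref{allcard}, which show in ZFC that
\begin{itemize}
\item for each $n\geq 2$ there is a digraph on $\omg$ with digirth greater than $n$ in which every uncountable set spans directed cycles of all lengths greater than $n$; the same holds on $\kappa^+$, for sets of size $\kappa^+$, whenever $\kappa^{<\kappa}=\kappa$;
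\item however slowly $f$ tends to infinity, there is a digraph on $\omg$ without uncountable acyclic sets which, for each $k$, can be split into $f(k)$ parts of digirth greater than $k$;
\item for each infinite $\lambda$ and $n\geq 2$ there is a digraph of size and dichromatic number $\lambda$ with digirth greater than $n$.
\end{itemize}
The first statement strengthens $(*)$. It answers Soukup's Question 6.6, and also Jo\'o's Question 3.2 for these cardinals. The second removes forcing from \cite[Theorem 3.7]{soukup} and from the $\aleph_1$ case of \cite[Theorem 1.3]{joo2}. The third, which is much easier, answers Jo\'o's Question 3.1.

Section \ref{orientsec} concerns the other theme of \cite{soukup}, the uncountable form of a conjecture of Erd\H os and V.~Neumann-Lara. Soukup showed that it is independent of ZFC whether all graphs of size and chromatic number $\omg$ have an uncountably dichromatic orientation. He asked whether the positive answer is consistent without the restriction on size \cite[Problem 6.13]{soukup}. We give a partial solution in Theorem \ref{Lthm}: if $V=L$ and $\kappa$ is infinite, then every graph of chromatic number greater than $\kappa$ and size less than $\aleph_{\kappa^+}$ has an orientation of dichromatic number greater than $\kappa$. Section \ref{probsec} lists what remains open.

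\section{Preliminaries}\label{prelim}

Digraphs have no loops and no pairs of opposite arcs. We write $uv$ for the arc from $u$ to $v$, $D[X]$ for the subgraph induced by $X$, and $\arr{C}_m$ for the directed cycle of length $m$. An acyclic digraph has infinite digirth. The notation $F\hookrightarrow D$ says that $D$ has a subgraph isomorphic to $F$. The relation $D\to(F)^1_\mu$ says that for every colouring of $V(D)$ with $\mu$ colours, some colour class contains such a subgraph. For an undirected graph $G$, $\chi(G)$ is the chromatic number and $\dchr G$ is the supremum of $\chi(D)$ over all orientations $D$ of $G$.

\subsection{Set theoretic preliminaries}

Our notation follows \cite{kunen}. Besides the pressing down lemma, the main construction needs only the following classical source of Aronszajn trees.

\begin{fact}\label{coherent}
If $\kappa$ is an infinite regular cardinal, then there are injections $e_\beta:\beta\to\kappa$ for $\beta<\kappa^+$ such that $e_\alpha$ and $e_\beta\uhr\alpha$ differ at fewer than $\kappa$ points whenever $\alpha<\beta$.
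\end{fact}

For $\kappa=\omega$ see \cite[Chapter II, \S5]{kunen}. In general, the functions $\rho_1(\cdot,\beta)$ of \cite{walks} cohere in this sense and have fibres of size less than $\kappa$. They become injective if each value is paired with the position of the argument in its fibre.

For the rest of this section fix an infinite cardinal $\kappa=\kappa^{<\kappa}$. The main case is $\kappa=\omega$. After adding $1$ to all values in Fact \ref{coherent}, we may put $e_\beta(\beta)=0$. We thus have injections $e_\beta:\beta+1\to\kappa$ with $e_\beta(\beta)=0$, and $\kappa^{<\kappa}=\kappa$ gives
\begin{equation}\label{levels}
|\{e_\beta\uhr(\xi+1):\xi<\beta<\kappa^+\}|\leq\kappa\qquad\text{for all }\xi<\kappa^+.
\end{equation}
Also fix pairwise distinct functions $r_\alpha:\kappa\to 2$ for $\alpha<\kappa^+$. Binary sequences of the same length are ordered lexicographically. Finite tuples of such sequences are compared at the first entry where they differ.

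\subsection{Staircases and twins}

The finite sets defined next are relatives of the traces of S.~Todorcevic's walks on ordinals. The ideas of combining such traces with a sequence of reals, and of counting comparisons along them, come from the work of Todorcevic \cite{pairs,walks} and J.~Moore \cite{moore}. We do not use their colouring theorems.

For $\xi<v<\kappa^+$, the \emph{staircase of $v$ over $\xi$} is
\[
\St_\xi(v)=\{s\in[\xi,v]: e_v(s)<e_v(\zeta)\text{ for all }\zeta\in[\xi,s)\}.
\]
It contains $\xi$ and $v$, and it is finite because $e_v$ is strictly decreasing on it. We always list it from the top, as
\[
v=s_0>s_1>\dots>s_p=\xi .
\]
Its \emph{weights} are the ordinals $w_i=e_v(s_i)$, so $0=w_0<w_1<\dots<w_p$. The following is immediate from the definition.

\begin{obs}\label{split}
Let $\eta\leq\xi<v$. Then $\St_\eta(v)\cap[\eta,\xi]$ and its weights are determined by $\eta$ and $e_v\uhr(\xi+1)$. The remaining points of $\St_\eta(v)$ are those $s\in\St_\xi(v)\setminus\{\xi\}$ whose weight is less than $\min\{e_v(\zeta):\eta\leq\zeta\leq\xi\}$.
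\end{obs}

A \emph{window} of the staircase $s_0>\dots>s_p$ is an interval of integers $I=[i,l)$ with $0\leq i<l\leq p$. With the convention $w_{p+1}=\kappa$, let
\[
c^\xi_I(v)=\bigl(r_{s_{l-1}}\uhr w_{l+1},\ r_{s_{l-2}}\uhr w_{l+1},\ \dots,\ r_{s_i}\uhr w_{l+1}\bigr).
\]
Note that the lowest point of the window comes first, and that the entries are not truncated when $l=p$.

We call $u,v>\xi$ \emph{twins over $\xi$} if $e_u\uhr(\xi+1)=e_v\uhr(\xi+1)$ and their staircases over $\xi$ have the same sequence of weights. This is an equivalence relation on $(\xi,\kappa^+)$, and twins have the same windows. For twins $u,v$ over $\xi$, a window $I$ is \emph{ascending for $(u,v)$} if $c^\xi_I(u)<c^\xi_I(v)$. Let
\[
U_\xi(u,v)=\text{the largest number of pairwise disjoint windows ascending for }(u,v).
\]
Clearly $U_\xi(v,v)=0$.

\begin{lemma}\label{basic}
Suppose that $u,v,z$ are twins over $\xi$.
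\begin{enumerate}
\item $U_\xi(u,z)\leq U_\xi(u,v)+U_\xi(v,z)$.
\item If $\eta\leq\xi$, then $u,v$ are twins over $\eta$ and $U_\eta(u,v)\leq U_\xi(u,v)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A window which is ascending for $(u,z)$ is ascending for $(u,v)$ or for $(v,z)$.

(2) By Observation \ref{split} there is an index $k$, the same for $u$ and $v$, with the following property. Each of the two staircases over $\eta$ consists of the points with indices $0,\dots,k$ of the corresponding staircase over $\xi$, followed by a subset of $[\eta,\xi]$. This subset and its weights are the same for $u$ and $v$. Hence $u,v$ are twins over $\eta$.

Let $I=[i,l)$ be a window over $\eta$ which contains neither $k-1$ nor $k$. If $i>k$, then $c^\eta_I(u)=c^\eta_I(v)$, so $I$ is not ascending. Otherwise $l+1\leq k$. Then $I$ is also a window over $\xi$, with $c^\eta_I(u)=c^\xi_I(u)$ and $c^\eta_I(v)=c^\xi_I(v)$. In a family of disjoint windows, at most two contain $k-1$ or $k$, and the inequality follows.
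\end{proof}

For natural numbers $T$ and $t$, call $(u,v)$ a \emph{$(T,t)$-pair} if there is an ordinal $\xi$ such that $u,v$ are twins over $\xi$ and
\[
U_\xi(u,v)\geq T,\qquad U_\xi(v,u)\leq t.
\]
The arcs of our digraphs will be such pairs, and the next lemma will exclude short cycles.

\begin{lemma}\label{cycle}
Suppose that $\ell\geq 1$, $v_\ell=v_0$, and $(v_i,v_{i+1})$ is a $(T,t)$-pair for each $i<\ell$. Then $T\leq(\ell-1)(t+2)$.
\end{lemma}

\begin{proof}
Choose a witness $\xi_i$ for each pair $(v_i,v_{i+1})$. By rotating the indices, assume that $\xi=\xi_0$ is the least of them. By Lemma \ref{basic}(2), all the $v_i$ are twins over $\xi$ and $U_\xi(v_{i+1},v_i)\leq t+2$. Going backwards from $v_\ell$ to $v_1$ and using Lemma \ref{basic}(1), we get
\[
T\leq U_\xi(v_\ell,v_1)\leq\sum_{i=1}^{\ell-1}U_\xi(v_{i+1},v_i)\leq(\ell-1)(t+2).\qedhere
\]
\end{proof}

\subsection{Amalgamation}

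Let $1\leq m<\omega$ and $X_0,\dots,X_{m-1}\subseteq\kappa^+$. Relative to these sets, a matrix $A=(A_{ab})_{a,b<m}$ is \emph{realized over $\delta$} if there are $x_a\in X_a$, not necessarily distinct, which are twins over $\delta$ and satisfy $U_\delta(x_a,x_b)=A_{ab}$ for all $a,b<m$. For a strict linear order $\prec$ on $m$, let $M^\prec$ be the matrix with $M^\prec_{ab}=1$ if $a\prec b$ and $M^\prec_{ab}=0$ otherwise.

The following lemma does the work that amalgamating isomorphic forcing conditions does in \cite{soukup}.

\begin{lemma}\label{amalg}
Suppose that $A$ is realized over stationarily many $\delta<\kappa^+$ of cofinality $\kappa$, and let $\prec$ be a linear order on $m$. Then $A+M^\prec$ is realized over every sufficiently large $\xi<\kappa^+$.
\end{lemma}

\begin{proof}
For each $\delta$ in the given stationary set, choose $(x^\delta_a)_{a<m}$ realizing $A$ over $\delta$. Let $e^\delta$ be the common restriction of the functions $e_{x^\delta_a}$ to $\delta+1$. Choose $K^\delta$ with $e^\delta(\delta)\leq K^\delta<\kappa$ so that
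\begin{equation}\label{separate}
s\mapsto r_s\uhr K^\delta\quad\text{is injective on the finite set }\bigcup_{a<m}\St_\delta(x^\delta_a).
\end{equation}
The set $\{\zeta<\delta:e^\delta(\zeta)\leq K^\delta\}$ has size less than $\kappa$, so it is bounded in $\delta$. By pressing down, there are a stationary set $S$ and $\gamma$, $K$, $p$ such that for all $\delta\in S$ we have $\gamma<\delta$, $K^\delta=K$, the staircases $\St_\delta(x^\delta_a)$ have $p+1$ points, and
\begin{equation}\label{heavy}
e^\delta(\zeta)>K\qquad\text{for all }\zeta\in[\gamma,\delta).
\end{equation}

Fix any $\xi$ with $\gamma\leq\xi<\kappa^+$. We show that $A+M^\prec$ is realized over $\xi$. Let $\delta\in S$ with $\delta>\xi$. By \eqref{heavy} and Observation \ref{split}, the staircase of $x^\delta_a$ over $\xi$ has the form
\[
s^\delta_{a,0}>\dots>s^\delta_{a,p}=\delta>s^\delta_{a,p+1}>\dots>s^\delta_{a,q}=\xi,
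\]
where the first $p+1$ points form $\St_\delta(x^\delta_a)$. The number $q>p$, the points $s^\delta_i:=s^\delta_{a,i}$ for $i\geq p$, and all the weights are independent of $a$. The weights satisfy
\[
w_0<\dots<w_p\leq K<w_{p+1}<\dots<w_q<\kappa .
\]
Associate with $\delta$ the data
\[
e^\delta\uhr(\xi+1),\qquad q,\qquad (w_i)_{i\leq q},\qquad \bigl(r_{s^\delta_{a,i}}\uhr w_q\bigr)_{a<m,\ i\leq q}.
\]
By \eqref{levels} and $\kappa^{<\kappa}=\kappa$, there are at most $\kappa$ possibilities. So we can find $m$ distinct elements of $S\setminus(\xi+1)$ with the same data. Their tuples
\[
\tau(\delta)=\bigl(r_{s^\delta_{q-1}},\dots,r_{s^\delta_p}\bigr)
\]
are distinct, since the last entry of $\tau(\delta)$ is $r_\delta$. Label these elements as $\delta_a$ ($a<m$) in such a way that $\tau(\delta_a)<\tau(\delta_b)$ if and only if $a\prec b$, and put
\[
y_a=x^{\delta_a}_a\in X_a .
\]
The $y_a$ are twins over $\xi$ because the data agree. Fix $a\neq b$ and write $\delta=\delta_0$.

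\begin{tclaim}
Let $I=[i,l)$ be a window over $\xi$.
\begin{enumerate}
\item If $l=q$ and $I$ is ascending for $(y_a,y_b)$, then $a\prec b$. If $a\prec b$, then $[p,q)$ is ascending for $(y_a,y_b)$.
\item If $l<q$, then $I$ is ascending for $(y_a,y_b)$ if and only if $I\cap[0,p)$ is nonempty and, as a window over $\delta$, ascending for $(x^\delta_a,x^\delta_b)$.
\end{enumerate}
\end{tclaim}

\begin{proof}
(1) Let $l=q$. If $i\leq p$, then $c^\xi_I(y_a)$ and $c^\xi_I(y_b)$ begin with $\tau(\delta_a)$ and $\tau(\delta_b)$ respectively. If $i>p$, then they are initial segments of these tuples. Both assertions follow.

(2) Let $l<q$. Then $w_{l+1}\leq w_q$, so the agreement of the data gives
\[
c^\xi_I(y_a)=c^\xi_I(x^\delta_a)\quad\text{and}\quad c^\xi_I(y_b)=c^\xi_I(x^\delta_b).
\]
If $i\geq p$, these two tuples are equal. If $l<p$, they are $c^\delta_I(x^\delta_a)$ and $c^\delta_I(x^\delta_b)$. The remaining case is $i<p\leq l$. Here the entries with index at least $p$ agree, so we are comparing
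\[
\bigl(r_{s^\delta_{a,p-1}}\uhr w_{l+1},\dots,r_{s^\delta_{a,i}}\uhr w_{l+1}\bigr)
\quad\text{with}\quad
\bigl(r_{s^\delta_{b,p-1}}\uhr w_{l+1},\dots,r_{s^\delta_{b,i}}\uhr w_{l+1}\bigr).
\]
Since $w_{l+1}>K$, \eqref{separate} shows that the outcome does not change if the truncations are removed. The untruncated tuples are $c^\delta_{[i,p)}(x^\delta_a)$ and $c^\delta_{[i,p)}(x^\delta_b)$.
\end{proof}

Consider a family of disjoint windows ascending for $(y_a,y_b)$. At most one member has $l=q$, and none does unless $a\prec b$. By part (2) of the claim, there are at most $A_{ab}$ other members. Conversely, take $A_{ab}$ disjoint windows over $\delta$ which are ascending for $(x^\delta_a,x^\delta_b)$. They lie in $[0,p)$, and by part (2) they are ascending for $(y_a,y_b)$ over $\xi$. If $a\prec b$, we can add $[p,q)$ to them. Hence $U_\xi(y_a,y_b)=A_{ab}+M^\prec_{ab}$. For $a=b$ both sides are $0$.
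\end{proof}

The conclusion of Lemma \ref{amalg} implies its hypothesis for the new matrix, so the lemma can be applied repeatedly.

\begin{cor}\label{realize}
Let $X\subseteq\kappa^+$ have size $\kappa^+$, and let $\prec_0,\dots,\prec_{N-1}$ be linear orders on $m$, with repetitions allowed. For every sufficiently large $\xi<\kappa^+$ there are twins $x_0,\dots,x_{m-1}\in X$ over $\xi$ such that
\[
U_\xi(x_a,x_b)=|\{j<N:a\prec_j b\}|\qquad\text{for all }a,b<m.
\]
If $N\geq1$, then the $x_a$ are distinct.
\end{cor}

\begin{proof}
Let $X_a=X$ for all $a$. A constant tuple realizes the zero matrix over any given $\delta$. Now apply Lemma \ref{amalg} $N$ times. For $a\neq b$ we have $U_\xi(x_a,x_b)+U_\xi(x_b,x_a)=N$, which gives the last assertion.
\end{proof}

\section{Digraphs with large digirth and small acyclic sets}\label{girthsec}

We can now prove $(*)$. The cycles come from rotating a linear order, as in Condorcet's voting paradox.

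\begin{theorem}\label{main}
Suppose that $\kappa=\omega$ or, more generally, that $\kappa$ is infinite and $\kappa^{<\kappa}=\kappa$. For every $2\leq n<\omega$ there is a digraph $D$ on $\kappa^+$ such that
\begin{enumerate}
\item $D$ has no directed cycle of length at most $n$, and
\item $\arr{C}_m\hookrightarrow D[X]$ whenever $n<m<\omega$ and $X\subseteq\kappa^+$ has size $\kappa^+$.
\end{enumerate}
In particular, $\chi(D[X])=\kappa^+$ for every such $X$.
\end{theorem}

\begin{proof}
Let $uv$ be an arc if and only if $(u,v)$ is a $(2n^2,2n)$-pair. By Lemma \ref{cycle}, a closed directed walk of length $1\leq\ell\leq n$ would give
\[
2n^2\leq(n-1)(2n+2)=2n^2-2 .
\]
So there are no loops or opposite arcs, and (1) holds. For (2) we prove a little more.

\begin{tclaim}\label{orders}
Let $F$ be a finite digraph. Suppose that there are linear orders $\prec_0,\dots,\prec_n$ on $V(F)$ such that for each arc $ab$ of $F$, we have $b\prec_j a$ for at most one $j$. Then $F\hookrightarrow D[X]$ for every $X\subseteq\kappa^+$ of size $\kappa^+$.
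\end{tclaim}

\begin{proof}
Apply Corollary \ref{realize} to the list in which each $\prec_j$ is repeated $2n$ times. We get distinct $x_a\in X$ for $a\in V(F)$ which are twins over some $\xi$. For each arc $ab$ of $F$ we have $U_\xi(x_a,x_b)\geq 2n\cdot n$ and $U_\xi(x_b,x_a)\leq 2n$. Hence $x_ax_b$ is an arc of $D$.
\end{proof}

Now let $m>n$, and let $\arr{C}_m$ have the arcs from $a$ to $a+1$ modulo $m$. For $j<m$, let $\prec_j$ be the rotated order
\begin{equation}\label{rot}
j\prec_j j+1\prec_j\dots\prec_j j+m-1\pmod m .
\end{equation}
The only arc which goes backwards in $\prec_j$ is the one entering $j$. Thus $\prec_0,\dots,\prec_n$ satisfy the assumption of Claim \ref{orders}, and (2) follows.

Finally, all acyclic sets have size at most $\kappa$, so $\kappa$ of them cannot cover a set of size $\kappa^+$.
\end{proof}

\subsection{Colourings without short monochromatic cycles}

Soukup's second forcing construction \cite[Theorem 3.7]{soukup} gives uncountably dichromatic digraphs with $D\nrightarrow(\arr{C}_k)^1_{f(k)}$ for all $k$, where $f$ grows arbitrarily slowly. These also exist on $\omg$ in ZFC, even without uncountable acyclic sets. As in \cite{joo2}, the colours will be read from initial segments of reals.

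\begin{theorem}\label{growth}
Let $f:\omega\to\omega\setminus\{0\}$ be nondecreasing and unbounded. There is a digraph $D$ on $\omg$ such that
\begin{enumerate}
\item for every $k<\omega$, $\omg$ can be partitioned into at most $f(k)$ sets, none of which spans a directed cycle of length at most $k$, and
\item every uncountable $X\subseteq\omg$ spans directed cycles of all sufficiently large even lengths.
\end{enumerate}
In particular, $\chi(D)=\omg$, while $D\nrightarrow(\arr{C}_k)^1_{f(k)}$ for all $k\geq3$ and any $k$ vertices span a digraph of dichromatic number at most $f(k)$.
\end{theorem}

\begin{proof}
We use Section \ref{prelim} with $\kappa=\omega$. For $u\neq v$, let $\Delta(u,v)$ be the least $j$ with $r_u(j)\neq r_v(j)$. Define a nondecreasing function $g$ by
\[
g(j)=\max\bigl(\{2\}\cup\{k:f(k)<2^{j+1}\}\bigr).
\]
For $u\neq v$, let $uv$ be an arc if and only if $(u,v)$ is a $\bigl(4g(\Delta(u,v)),2\bigr)$-pair.

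(1) Suppose that $r_v\uhr j$ is constant along a closed directed walk of length $\ell\geq1$. All arcs of the walk are $(4g(j),2)$-pairs, so Lemma \ref{cycle} gives $\ell>g(j)$. The case $j=0$ shows that $D$ has no opposite arcs. Given $k$, choose $j$ with $2^j\leq f(k)<2^{j+1}$ and colour $v$ by $r_v\uhr j$. Since $g(j)\geq k$, this colouring is as required.

(2) By Corollary \ref{realize}, for every large enough $\delta<\omg$ there are distinct twins $u_\delta,v_\delta\in X$ over $\delta$ with $U_\delta(u_\delta,v_\delta)=1$ and $U_\delta(v_\delta,u_\delta)=0$. On some stationary set $S$ of limit ordinals, the values
\[
j=\Delta(u_\delta,v_\delta),\qquad\sigma_0=r_{u_\delta}\uhr(j+1),\qquad\sigma_1=r_{v_\delta}\uhr(j+1)
\]
are constant. Let $m>4g(j)$ be even, and put $X_a=\{x\in X:\sigma_{a\bmod 2}\subseteq r_x\}$ for $a<m$. Relative to these sets, the alternating tuples $(u_\delta,v_\delta,\dots,u_\delta,v_\delta)$ realize a single matrix with entries in $\{0,1\}$ over all $\delta\in S$.

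Apply Lemma \ref{amalg} once for each of the $m$ orders \eqref{rot}. We obtain distinct $x_a\in X_a$, twins over some $\xi$, such that
\[
U_\xi(x_a,x_{a+1})\geq m-1\geq4g(j)\quad\text{and}\quad U_\xi(x_{a+1},x_a)\leq2,
\]
with indices taken modulo $m$. As $m$ is even, $\Delta(x_a,x_{a+1})=j$ for every $a$. So $x_0,\dots,x_{m-1}$ form a directed cycle in $D[X]$.
\end{proof}

\subsection{Arbitrary cardinals}

If we only want the dichromatic number to equal the size, then a much simpler construction works on every infinite cardinal. It is a directed relative of the order type graphs of Specker and of Erd\H os and Rado \cite{ER}, and the backward induction below is the usual argument for those graphs.

\begin{theorem}\label{allcard}
For every infinite cardinal $\lambda$ and $2\leq n<\omega$ there is a digraph $D$ of size $\lambda$ and digirth greater than $n$ with the following property. If $F$ is a finite digraph of digirth greater than $n$, then every colouring of $V(D)$ with fewer than $\lambda$ colours admits a monochromatic induced copy of $F$. In particular, $\chi(D)=\lambda$.
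\end{theorem}

\begin{proof}
There are only countably many $F$ to consider, and we can take a disjoint union. So it suffices to construct a digraph $D_F$ for a single $F$ with at least two vertices.

Let $\prec_0,\dots,\prec_{k-1}$ list all linear orders on $V(F)$. The vertex set of $D_F$ is $\lambda^k$. For distinct $a,b\in V(F)$, say that $(x,y)$ has \emph{type} $(a,b)$ if, for every $j<k$, we have $x(j)<y(j)$ when $a\prec_j b$ and $x(j)>y(j)$ when $b\prec_j a$. Since all linear orders are listed, a pair has at most one type. Let $xy$ be an arc if $(x,y)$ has a type and this type is an arc of $F$.

Suppose that $D_F$ has a closed directed walk of length $1\leq\ell\leq n$. The types of its arcs form a set of at most $n$ arcs of $F$, and this set contains no directed cycle. So all of these arcs go forwards in some $\prec_j$. Then the $j$th coordinate strictly increases all the way around the walk, which is impossible. Hence $D_F$ is a digraph of digirth greater than $n$.

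Now let $\mu<\lambda$ be a cardinal and $h:\lambda^k\to\mu$. Choose an infinite regular $\theta$ with $\mu<\theta\leq\lambda$. Extend $h\uhr\theta^k$ to $\theta^{<k}$ by backward induction on the length, letting $h(s)$ be a colour which equals $h(s^\frown\alpha)$ for unboundedly many $\alpha<\theta$.

We build $x_a\in\theta^k$ for all $a\in V(F)$ one coordinate at a time, maintaining $h(x_a\uhr j)=h(\emptyset)$. At coordinate $j$, each $a$ has unboundedly many admissible values. So we can choose them in such a way that $x_a(j)<x_b(j)$ whenever $a\prec_j b$. In the end $(x_a,x_b)$ has type $(a,b)$ for all $a\neq b$. Thus the $x_a$ induce a copy of $F$ in colour $h(\emptyset)$.
\end{proof}

\section{Orientations of graphs of larger size}\label{orientsec}

Soukup \cite[Theorem 4.9]{soukup}, building on ideas of Hajnal and Komj\'ath \cite{HK}, used $\diamondsuit^+$ to show that $\dchr G=\omg$ whenever $\chi(G)=|G|=\omg$. In his argument each vertex deals with all the guesses made below it. On a larger cardinal, a vertex may have too few neighbours for this. We use a single guess per vertex instead, obtained from a least counterexample as in Jensen's proof of $\diamondsuit$ \cite{jensen}, and repeat the construction countably many times. See also \cite{shelah} for earlier applications of $V=L$ to chromatic numbers.

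We need the following standard facts about $L$. Every $L_\gamma$ is an initial segment of the canonical well order $<_L$, and the definition of $<_L$ is absolute to $L_\gamma$ for limit $\gamma>\omega$. By the condensation lemma, the transitive collapse of an elementary submodel of such an $L_\gamma$ is again of this form.

\begin{theorem}\label{Lthm}
Assume $V=L$. If $\kappa$ is an infinite cardinal and $G$ is a graph with $\chi(G)>\kappa$ and $|G|<\aleph_{\kappa^+}$, then $G$ has an orientation $D$ with $\chi(D)>\kappa$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample of least size $\lambda$, with vertex set $\lambda$. Orientations of subgraphs extend to $G$, so all subgraphs of size less than $\lambda$ have chromatic number at most $\kappa$. Hence $G$ is not covered by $\kappa$ sets of size less than $\lambda$, and so $\operatorname{cf}(\lambda)>\kappa$. Singular cardinals below $\aleph_{\kappa^+}$ have cofinality at most $\kappa$, so $\lambda$ is regular.

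For a club $C\subseteq\lambda$ and $\delta<\lambda$, write $\delta^C=\min(C\setminus(\delta+1))$.

\begin{tclaim}\label{club}
For every club $C\subseteq\lambda$ there is a club $C'\subseteq C$ such that the set $B=\bigcup_{\delta\in C'}[\delta,\delta^C)$ satisfies $\chi(G[B])\leq\kappa$.
\end{tclaim}

\begin{proof}
A \emph{certificate} for a digraph $H$ on an ordinal $\delta$ is a pair $(f,\lhd)$, where $f:\delta\to\kappa$ and $\lhd$ is a linear order on $\delta$ such that $u\lhd v$ for every arc $uv$ with $f(u)=f(v)$. A certificate exists if and only if $\chi(H)\leq\kappa$.

We define an orientation $D$ of $G$ by recursion along $C$, starting with an arbitrary orientation below $\min C$. Suppose that $\delta\in C$ and $D[\delta]$ has been defined. Since $\chi(G[\delta])\leq\kappa$, the digraph $D[\delta]$ has a certificate. Let $(f_\delta,\lhd_\delta)$ be the $<_L$-least one. Consider each $\beta\in[\delta,\delta^C)$ and $i<\kappa$ such that $\beta$ has at least two neighbours in $f_\delta^{-1}(i)$. Pick two of them, $\alpha\lhd_\delta\alpha'$, and make $\alpha'\beta$ and $\beta\alpha$ arcs. Different pairs $(\beta,i)$ involve different edges, so there is no conflict. Orient the remaining edges of $G[\delta^C]$ arbitrarily.

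As $G$ is a counterexample, $D$ has a certificate. Let $(f,\lhd)$ be the $<_L$-least one; it belongs to $L_{\lambda^+}$. There is a club $C'\subseteq C\setminus(\kappa+1)$ such that each $\delta\in C'$ equals $M\cap\lambda$ for some elementary submodel $M$ of $L_{\lambda^+}$ with $\kappa,\lambda,D,f,\lhd\in M$. The collapse of $M$ is some $L_\gamma$. The collapsing map fixes $\kappa$ and sends $D$, $f$ and $\lhd$ to their restrictions to $\delta$. So in $L_\gamma$, the restriction of $(f,\lhd)$ is the $<_L$-least certificate for $D[\delta]$. Being a certificate is absolute and $L_\gamma$ is an initial segment of $<_L$, so this restriction is $(f_\delta,\lhd_\delta)$.

It follows that if $\delta\in C'$ and $\beta\in[\delta,\delta^C)$, then $\beta$ has at most one neighbour $\alpha<\delta$ with $f(\alpha)=f(\beta)$. Otherwise the two vertices picked for $\beta$ and $i=f(\beta)$ would satisfy $\alpha'\lhd\beta\lhd\alpha\lhd\alpha'$.

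Define $h:B\to2$ recursively so that $h(\beta)\neq h(\alpha)$ whenever this neighbour $\alpha$ exists and lies in $B$. Let $c:B\to\kappa$ be a proper colouring on each interval $[\delta,\delta^C)$ with $\delta\in C'$. The ends of an edge inside one interval are separated by $c$. The ends of an edge between two intervals are separated by $f$ or by $h$. So $(c,f,h)$ is a proper colouring of $G[B]$ with $\kappa$ colours.
\end{proof}

Let $C_0=\lambda$, and obtain $C_{n+1}$ and $B_n$ by applying Claim \ref{club} to $C_n$. Then $E=\bigcap_{n<\omega}C_n$ is a club. For $\delta\in E$, the ordinals $\delta^{C_n}$ form a nondecreasing sequence in $(\delta,\delta^E]$. Their supremum lies in every $C_n$, so it equals $\delta^E$. Therefore
\[
[\delta,\delta^E)=\bigcup_{n<\omega}[\delta,\delta^{C_n})\subseteq\bigcup_{n<\omega}B_n .
\]
Thus $\lambda$ is covered by the interval $[0,\min E)$ and the sets $B_n$. Each of these countably many sets spans a graph of chromatic number at most $\kappa$. Hence $\chi(G)\leq\kappa$, a contradiction.
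\end{proof}

\begin{cor}
Assume $V=L$. If $\chi(G)$ is uncountable and $|G|<\aleph_{\chi(G)}$, then $\dchr G=\chi(G)$.
\end{cor}

\begin{proof}
Clearly $\dchr G\leq\chi(G)$. Write $|G|=\aleph_\alpha$, where $\alpha<\chi(G)$. If $\dchr G<\chi(G)$, then Theorem \ref{Lthm} with $\kappa=\max\{\dchr G,|\alpha|,\aleph_0\}$ gives a contradiction.
\end{proof}

\section{Open problems}\label{probsec}

Theorem \ref{main} applies to $\omega_2$ under CH. The proof depends on \eqref{levels}, and so on the existence of an Aronszajn tree.

\begin{quest}
Does ZFC prove that there are digraphs on $\omega_2$ with arbitrarily large digirth and no acyclic set of size $\omega_2$?
\end{quest}

Theorem \ref{allcard} produces all finite digraphs that the digirth allows, while Claim \ref{orders} needs an additional assumption.

\begin{quest}
Is there in ZFC, for every $n\geq3$, a digraph $D$ on $\omg$ with digirth greater than $n$ such that every finite digraph of digirth greater than $n$ embeds into $D[X]$ for every uncountable $X$?
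\end{quest}

The proof of Theorem \ref{Lthm} shows that if the bound on $|G|$ cannot be dropped, then the least size of a counterexample is a singular cardinal of cofinality greater than $\kappa$. So the first case of \cite[Problem 6.13]{soukup} that we leave open in $L$ is the following.

\begin{quest}
Assume $V=L$. Does every uncountably chromatic graph of size $\aleph_{\omg}$ have an orientation with uncountable dichromatic number?
\end{quest}

\end{document}
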